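\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{titlesec}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\om}{\bar{\omega}}

\begin{document}

\title{Circles and sharp Vafa--Witten bounds\\ for compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Vafa and Witten, the first eigenvalue of a twisted Dirac
operator has a bound independent of the twist. For every simply connected
compact symmetric space $M$ we give an explicit bound, valid on any closed
manifold with a $1$-Lipschitz map of nonzero degree onto $M$. It is optimal if
each irreducible factor $G/K$ of $M$ satisfies
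$\operatorname{rank}G-\operatorname{rank}K\leq 1$. If such an $M$ is spin, the
bound is the first eigenvalue of its spin Dirac operator and equality forces
the map to be an isometry. This answers a question of Goette. The bound is
also optimal for $SU(n)$ with $n$ odd, but there it exceeds the first
eigenvalue of the bi-invariant metric. In particular, Goette's extremality
theorem does not extend to all symmetric spaces. The proofs move the twisting
bundles along circles joining two opposite points of a Grassmannian.
\end{abstract}

\section{Introduction}

The spectrum of a twisted Dirac operator on a closed spin manifold depends on
the twisting connection, but its gap around zero cannot be made arbitrarily
wide. This is the theorem of Vafa and Witten \cite{VW} (see also \cite{At}):
The gap is bounded by a constant depending only on the Riemannian manifold.
One would like to know the best constant, at least for symmetric spaces.

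Baum \cite{Baum} bounded the first eigenvalue of the spin Dirac operator by
means of maps of high degree onto even dimensional spheres. Herzlich \cite{He}
proved that the round metric has the largest first eigenvalue among all the
metrics on the sphere that are pointwise larger than it, and asked for other
manifolds with this property (see also \cite{DM}). Goette \cite{Go}
established it for the simply connected compact spin symmetric spaces $G/K$
with $\operatorname{rank}G-\operatorname{rank}K\leq 1$.

Two problems remained. First, Goette's theorem compares metrics on one
manifold, and he asked whether even dimensional spheres are the only targets
with optimal bounds for Lipschitz spin maps of sufficiently large
$\hat{A}$-degree. B\"{a}r \cite{Baer} has since obtained the optimal bound for
maps of nonzero degree onto spheres of either parity; we know of no such
result for another simply connected target. Second, the rank hypothesis leaves
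out many spaces, among them all compact simple groups of rank at least two.

Theorem \ref{One} below gives a bound for all simply connected compact
symmetric targets, all nonzero degrees and all twists. Theorem \ref{Two}
solves the first problem: The bound is optimal for all the spaces considered
by Goette and for their products. It also gives the best constant in the
inequality of Vafa and Witten on these spaces. Theorem \ref{Three} shows that
the rank hypothesis cannot simply be dropped from Goette's theorem. The
statement fails for $SU(3),SU(5),\dots$, and we find the optimal constant for
these groups.

Our construction is related to Salvai's description \cite{Sa} of the circles of a self
dual symmetric $R$-space, the curves introduced in \cite{BP}: For a suitable
symmetric metric, and after the substitution $t=\tan s$, a circle is a
diametrical geodesic. A representation of $G$ turns $G/K$ into a family of
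such geodesics, all joining the same two opposite points of a Grassmannian.
The tautological bundle then provides connections which are trivial at both
ends and canonical in the middle. We find a harmonic section somewhere on a
product of these arcs and use it as a test section at the corners.

Comparing a trivial connection with one having harmonic sections is the method
of \cite{VW}, and its combination with Parthasarathy's formula comes from
\cite{Go}. The geodesics above are those of Bott's periodicity map \cite{Bo}.
Families of connections with several parameters were used for scalar curvature
problems in \cite{LZ,FSS}. We also adapt Steinberg's basis \cite{St} and an
oscillation in the style of Nash \cite{Na}, whose effect on the Dirac spectrum
of the $3$-torus appears in \cite{DLV}.

\subsection{Dirac operators}

\noindent\textbf{Definitions. }Let $N$ be a closed Riemannian manifold. By a
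\emph{Dirac operator} on $N$ we mean the operator
$D=\sum_a c(e_a)\nabla_{e_a}$ of a nonzero Hermitian bundle $\mathcal{S}$ of
Clifford modules with a compatible unitary connection. Here $c(v)$ is
skew-Hermitian and $c(v)^2=-|v|^2$. This includes all twisted spin Dirac
operators, but $N$ need not be spin. The \emph{gap} of a self-adjoint elliptic
operator $D$ is
\begin{equation*}
\lambda(D)=\inf\left\{\|D\psi\|/\|\psi\|\mid\psi\neq 0\right\},
\end{equation*}
the least absolute value of an eigenvalue. The \emph{$\hat{A}$-degree} of a
map $f:N\rightarrow M$ of closed oriented manifolds is
$\int_N\hat{A}(N)f^{\ast}o_M$, where $o_M$ is the orientation class.

\subsection{The constant of a symmetric space}

Throughout, $M$ is a simply connected compact symmetric space of dimension
$d>0$. We write $M=G/K$, where $G$ is the universal cover of the identity
component of the isometry group and $K$ is the (connected) fixed group of an
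involution $\sigma$. Let $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ be the
corresponding decomposition. We extend the metric of $\mathfrak{p}$ to an
inner product on $\mathfrak{g}$ invariant by $G$ and $\sigma$.

Let $\mathfrak{t}_0$ be a maximal abelian subalgebra of $\mathfrak{k}$. Its
centralizer $\mathfrak{t}$ is maximal abelian in $\mathfrak{g}$, and
$r=\dim\mathfrak{t}-\dim\mathfrak{t}_0$ is the \emph{rank difference} of $M$.
We regard roots and weights as vectors in $\mathfrak{t}$ and write $\bar{\mu}$
for the orthogonal projection of $\mu$ onto $\mathfrak{t}_0$. The roots of $G$
cut $\mathfrak{t}_0$ into open cones, which we call \emph{chambers}. Fix one
of them. It determines a system of positive roots, with half sum $\rho$, whose
fundamental weights are permuted by $\sigma$. We list these as
\begin{equation*}
\omega_1,\dots,\omega_{\ell},\ \sigma\omega_1,\dots,\sigma\omega_r,
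\qquad\text{with }\sigma\omega_j=\omega_j\text{ for }j>r,
\end{equation*}
and put $\zeta_j=\omega_j-\om_j$. The vectors $\om_1,\dots,\om_{\ell}$ form a
basis of the character lattice $L$ of the maximal torus of $K$. A vector is
\emph{$K$-regular} if it is not orthogonal to any root of $K$.

\medskip

\noindent\textbf{Definition. }For $x\in\mathfrak{t}_0$ let
$F(x)=\frac12\sum_{\alpha>0}|\ip{\alpha}{x}|$, and let $m$ be the minimum of
$F$ on the $K$-regular elements of $L$. For $u\in[-1,1]^r$ let
\begin{equation*}
v(u)=\min\ \mathbb{E}\,\Big|\sum_{i=1}^r(\eta_i-u_i)\zeta_i\Big|^2,
\end{equation*}
where $\eta$ runs over the random vectors in $\{\pm1\}^r$ with mean $u$. We
define $\Lambda(M)\geq0$ by
\begin{equation*}
\Lambda(M)^2=4\left(|\rho|^2-m\right)+e(M),\qquad
e(M)=\sup_u\Big(v(u)-4\sum_{i=1}^r\ip{\rho}{\omega_i}u_i^2\Big).
\end{equation*}
Independent signs show that $0\leq e(M)\leq\sum_i|\zeta_i|^2$. In particular,
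$e(M)=0$ if $r=0$.

\begin{theorem}
\label{One}Let $N$ be a closed connected oriented Riemannian manifold and let
$f:N\rightarrow M$ be a smooth $1$-Lipschitz map. Suppose that one of the
following holds.

\smallskip

\emph{i)} $\dim N=d$, $\deg f\neq0$ and $D$ is any Dirac operator on $N$.

\smallskip

\emph{ii)} $N$ is spin, $f$ has nonzero $\hat{A}$-degree and $D$ is the spin
Dirac operator.

\smallskip

\noindent Then $\lambda(D)\leq\Lambda(M)$. On the other hand, $M$ carries a
Dirac operator $D_0$ with $\lambda(D_0)^2\geq\Lambda(M)^2-e(M)$.
\end{theorem}

\subsection{Factors of rank difference at most one}

The next theorem applies to spheres, to the oriented real, complex and
quaternionic Grassmannians, to all the spaces with nonzero Euler
characteristic, and to arbitrary products of these.

\begin{theorem}
\label{Two}Suppose that each irreducible factor of $M$ has rank difference at
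most one.

\smallskip

\emph{a)} We have $e(M)=\sum_i|\zeta_i|^2$ and $\lambda(D_0)=\Lambda(M)$.
Thus $\Lambda(M)$ is the largest gap of a Dirac operator on $M$.

\smallskip

\emph{b)} If $M$ is spin, one can take for $D_0$ the spin Dirac operator.

\smallskip

\emph{c)} If $M$ is spin and $\lambda(D)=\Lambda(M)$ in case \emph{i)} of
Theorem \ref{One}, then $f$ is an isometry.
\end{theorem}

Formulas for the first eigenvalue of the spin Dirac operator itself are due to
Milhorat \cite{Mi1,Mi2}. The content of b) is that no twist and no map as in
Theorem \ref{One} produces a larger gap.

\subsection{The special unitary groups}

We write $D_g$ for the spin Dirac operator of a metric $g$. For a real
$1$-form $A$, the operator $D_g+ic(A)$ is its twist by a connection on the
trivial line bundle.

\begin{theorem}
\label{Three}Let $n\geq3$ be odd, let $M=SU(n)$ with the metric
$g_0(X,Y)=-\operatorname{tr}(XY)$, and put $R^2=(n^2-1)/(12n)$. Then
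\begin{equation*}
\lambda(D_{g_0})^2=\left(2n^2+\tfrac34\right)R^2,
\end{equation*}
whereas
\begin{equation*}
\sup_{g\geq g_0}\lambda(D_g)^2=\sup_A\lambda\left(D_{g_0}+ic(A)\right)^2
=\Lambda(M)^2=\left(2n^2+\tfrac79\right)R^2.
\end{equation*}
The first supremum is approached by metrics converging uniformly to $g_0$.
\end{theorem}

\noindent\textbf{Remark. }We do not know whether $\Lambda(M)$ is optimal for
the other irreducible spaces with $r\geq2$. For them, Theorem \ref{One}
determines the square of the best constant only up to the term $e(M)$.

\section{Preliminaries}

\subsection{Weights and spinors}

Let $(\pi_j,V_j)$ be the unitary representation of $G$ with highest weight
$\omega_j$. For $J\subset\{1,\dots,\ell\}$ we put
$V_J=\bigotimes_{j\in J}V_j$ and $\om_J=\sum_{j\in J}\om_j$. We fix an open
Weyl chamber $C_K$ of $K$, with half sum of positive roots $\rho_K$, and
denote by $E_{\tau}$ the irreducible $\mathfrak{k}$-module with highest weight
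$\tau$. Recall that the highest weight of each irreducible summand of
$E_{\tau}\otimes V$ is the sum of $\tau$ and a weight of $V$.

A superscript $C$ indicates that an object is defined using the chamber $C$.
The elements of the Weyl group of $G$ commuting with $\sigma$ permute the
chambers transitively. Hence $\omega_j^C$ is the highest weight of $V_j$
relative to $C$, and the inner products of the vectors
$\rho^C,\omega_j^C,\om_j^C$ do not depend on $C$. The closure of $C$ is the
cone spanned by the $\om_j^C$, and
\begin{equation}
\rho^C=2\sum_{j\leq r}\om_j^C+\sum_{j>r}\om_j^C,\qquad
F(x)=\max_C\ip{\rho^C}{x}.  \label{rho}
\end{equation}
The maximum is attained when $x$ lies in the closure of $C$. The function $F$
is a norm, invariant by the Weyl group of $K$. Every root of $K$ has the form
$\bar{\alpha}$ for a root $\alpha$ of $G$, and $\bar{\alpha}$ is a root of $K$
whenever $\sigma\alpha\neq\alpha$.

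Let $S$ be a Hermitian Clifford module for $\mathfrak{p}$, and let
$e_1,\dots,e_d$ be an orthonormal basis of $\mathfrak{p}$. Then
$X\in\mathfrak{k}$ acts on $S$ by
\begin{equation}
s(X)=\tfrac14\sum_{a,b}\ip{[X,e_a]}{e_b}\,c(e_a)c(e_b).  \label{spin}
\end{equation}
We use the following results of Parthasarathy \cite{Pa} (see \cite[II.6]{BW}
for $r>0$). The irreducible summands of the $\mathfrak{k}$-module $S$ have
highest weights $\rho^C-\rho_K$ with $C\subset C_K$. If $(\pi,V)$ is a unitary
representation of $G$, then on $S\otimes V$,
\begin{equation}
\Big(\sum_a c(e_a)\otimes\pi(e_a)\Big)^2
=\Omega_G+|\rho|^2-\Omega_K-|\rho_K|^2.  \label{Par}
\end{equation}
Here $\Omega_G$ and $\Omega_K$ are the nonnegative Casimir operators of
$\mathfrak{g}$ on $V$ and of $\mathfrak{k}$ on $S\otimes V$.

\begin{lemma}
\label{minimum}If $M$ is spin, then $\rho_K\in L$ and $F(x)>F(\rho_K)$ for
every other $x\in L\cap C_K$. In particular, $m=F(\rho_K)$.
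\end{lemma}

\noindent\textit{Proof. }Since $G$ is simply connected, the isotropy
representation lifts to the spin group, and so $\rho_K\in L$. Write
$x=\rho_K+y$, where $y\neq0$ is dominant for $K$. Let $w$ be the longest
element of the Weyl group of $K$. The vector $y_0=\frac12(y-wy)$ is dominant
and orthogonal to the center of $\mathfrak{k}$, hence a nonnegative
combination of positive roots of $K$. Take a chamber $C\subset C_K$ whose
closure contains $\rho_K$. Then
\begin{equation*}
F(x)=\tfrac12\left(F(x)+F(-wx)\right)\geq F(\rho_K+y_0)
\geq F(\rho_K)+\ip{\rho^C}{y_0}.
\end{equation*}
This proves the assertion unless $y_0=0$, that is, unless $y$ is central in
$\mathfrak{k}$. In that case the first inequality is strict as soon as some
root of $G$ is orthogonal to $\rho_K$ but not to $y$. To find one, pass to an
irreducible factor on which $y\neq0$. It is Hermitian, so it has $r=0$ and the
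roots orthogonal to $y$ are those of $K$. Now $\rho_K$ is a weight of $G$, and
$|\rho_K|<|\rho|$ by (\ref{Par}) with $V$ trivial. Therefore $\rho_K$ is
orthogonal to a root of $G$, which cannot be a root of $K$. \hfill$\square$

\bigskip

\noindent\textbf{Definition. }A set $J$ with
$\{1,\dots,r\}\subset J\subset\{1,\dots,\ell\}$ is \emph{admissible} if
$x_J=\rho^C-\om_J^C$ is $K$-regular for some chamber $C\subset C_K$.

\medskip

By (\ref{rho}), $x_J$ lies in the closure of $C$. Thus, for admissible $J$,
\begin{equation}
\sum_{j\in J}\ip{\rho}{\omega_j}=|\rho|^2-F(x_J)\leq|\rho|^2-m.  \label{adm}
\end{equation}
The following lemma is a version of Steinberg's construction \cite{St}.

\begin{lemma}
\label{Steinberg}As a module over the representation ring $R(G)$, the ring
$R(K)$ is generated by the irreducible $K$-submodules of the spaces
$V_{J\setminus\{1,\dots,r\}}$ with $J$ admissible.
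\end{lemma}

\noindent\textit{Proof. }Fix $\xi\in C_K$ not orthogonal to any root of $G$.
We show that each $E_{\tau}$ with $\tau\in L$ belongs to the submodule in
question, by induction on $(|\tau|,\ip{\tau}{\xi})$ in the lexicographic
order. Let $C\subset C_K$ be the chamber containing $\tau+\varepsilon\xi$ for
small $\varepsilon>0$. Write $\tau=\sum n_j\om_j^C$ and let $\alpha_j$ be the
simple root corresponding to $\omega_j^C$. Then $n_j\geq0$, and
$\ip{\alpha_j}{\xi}>0$ if $n_j=0$.

Suppose first that for some $j$ either $n_j\geq2$, or $n_j=1$ and
$\ip{\alpha_j}{\xi}>0$. Then $\tau'=\tau-\om_j^C$ still satisfies
$\tau'+\varepsilon\xi\in C$. The module $E_{\tau'}\otimes V_j$ contains
$E_{\tau}$ exactly once, and its other summands have highest weights
$\tau'+\bar{\mu}$, with $\mu\neq\omega_j^C$ a weight of $V_j$. If $\bar{\mu}$
lies in the closure of the chamber $C'$, then
$|\bar{\mu}|^2=\ip{\mu}{\bar{\mu}}\leq\ip{\om_j^{C'}}{\bar{\mu}}$, and so
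$|\bar{\mu}|\leq|\om_j|$. Also,
$\ip{\mu}{\tau'+\varepsilon\xi}<\ip{\omega_j^C}{\tau'+\varepsilon\xi}$. Hence
\begin{equation*}
|\tau'+\bar{\mu}+\varepsilon\xi|<|\tau+\varepsilon\xi|
\end{equation*}
for all small $\varepsilon>0$. The inductive hypothesis therefore applies to
these summands. It also applies to $\tau'$, since $|\tau'|<|\tau|$, and we are
done in this case.

Otherwise $\tau=\om_I^C$ with $I=\{j\mid\ip{\alpha_j}{\xi}<0\}$, and so
$E_{\tau}\subset V_I$. A root of $K$ which is positive on $C$ is positive on
$\xi$, hence it is not a nonnegative combination of the $\bar{\alpha}_j$ with
$j\in I$. It follows that $I$ contains no $j\leq r$ and that
$\sum_{j\notin I}\om_j^C$ is $K$-regular. By (\ref{rho}), this vector is $x_J$
for $J=I\cup\{1,\dots,r\}$. \hfill$\square$

\subsection{Circles and families of connections}

The Grassmannian of half dimensional subspaces of $V_j\oplus V_j$ is a self
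dual symmetric $R$-space, in which $P=V_j\oplus0$ and $Q=0\oplus V_j$ are
opposite. The circles from $P$ to $Q$ are the curves
$t\mapsto\{(z,tTz)\mid z\in V_j\}$ with $T$ invertible. If $T$ is unitary, the
substitution $t=\tan s$ gives a diametrical geodesic of the standard metric
\cite[Theorem 2 and Subsection 4.2]{Sa}. We attach to $p=gK\in M$ the unitary
operator $T_j(p)=\pi_j(\sigma(g)g^{-1})$, and with it the geodesic
\begin{equation*}
\gamma_p(s)=\left\{\left(\cos s\ \pi_j(g)z,\ \sin s\ \pi_j(\sigma(g))z\right)
\mid z\in V_j\right\}.
\end{equation*}

For fixed $s$, this formula identifies $\mathcal{V}_j=G\times_KV_j$ with the
pullback of the tautological bundle by $p\mapsto\gamma_p(s)$. Let $\nabla$ be
the canonical connection of $\mathcal{V}_j$ and put
\begin{equation*}
\nabla^u_X=\nabla_X+u\,\pi_j(X),\qquad X\in TM=G\times_K\mathfrak{p},\quad
u\in[-1,1].
\end{equation*}
The connections $\nabla^1$ and $\nabla^{-1}$ are trivial in the unitary
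trivializations $[g,z]\mapsto\pi_j(g)z$ and $[g,z]\mapsto\pi_j(\sigma(g))z$,
respectively. Hence the tautological connection pulls back to
$\cos^2s\,\nabla^1+\sin^2s\,\nabla^{-1}=\nabla^{\cos2s}$.

In the situation of Theorem \ref{One}, for $u\in[-1,1]^J$ we denote by $D^u$
the twist of $D$ by $f^{\ast}\bigotimes_{j\in J}(\mathcal{V}_j,\nabla^{u_j})$.

\begin{proposition}
\label{kernel}Under the hypotheses of Theorem \ref{One}, there exist an
admissible set $J$ and $u\in[-1,1]^J$, with $u_j=0$ for $j>r$, such that $D^u$
has nonzero kernel.
\end{proposition}

\noindent\textit{Proof. }For $i\leq r$ and $p\in M$, consider the loop that
goes from $P$ to $Q$ along $\gamma_p$ and returns along $\gamma_{eK}$,
parametrized so as to be constant near $P$ and $Q$. The tautological bundle
pulls back to a bundle $W_i$ over $M\times S^1$. Its restriction to each slice
$M\times\{\theta\}$ is isomorphic, with its connection, to some
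$(\mathcal{V}_i,\nabla^u)$; on the return arc it is trivial and we take $u=1$.
Its clutching function is $T_i$, so
\begin{equation*}
\operatorname{ch}W_i=\dim V_i\pm b_i\times o_{S^1},
\end{equation*}
where $b_i\in H^{\mathrm{odd}}(M;\mathbb{R})$ is the Chern character of
$[T_i]\in K^1(M)$.

We claim that $o_M$ is a linear combination of the classes
$\operatorname{ch}(\mathcal{E})\,b_1\cdots b_r$, where
$\mathcal{E}=G\times_KE$ and $E$ runs over the generators in Lemma
\ref{Steinberg}. By H.~Cartan's theorem \cite[Chapters X and XI]{GHV},
\begin{equation*}
H^{\ast}(M;\mathbb{R})\cong\mathcal{A}\otimes\textstyle\bigwedge(z_1,\dots,z_r),
\end{equation*}
where $\mathcal{A}$ is the image of $H^{\ast}(BK;\mathbb{R})$ and the $z_i$
have odd degree. Modulo the ideal generated by the elements of positive degree
of $\mathcal{A}$, we have $b_1\cdots b_r\equiv a\,z_1\cdots z_r$ for some
$a\in\mathbb{R}$. This ideal pulls back to zero on $G$. On the other hand, by
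Hodgkin's theorem \cite{Ho}, $K^{\ast}(G)$ is the exterior algebra on the
classes of the fundamental representations, and $[T_i]$ pulls back to
$[\pi_i\circ\sigma]-[\pi_i]$. So $b_1\cdots b_r$ has nonzero pullback, and
$a\neq0$. Multiplying by an element of top degree of $\mathcal{A}$ we obtain
$o_M\in\mathcal{A}\,b_1\cdots b_r$. Now $\mathcal{A}$ is spanned by Chern
characters of homogeneous bundles, and representations of $G$ give trivial
bundles. The claim follows from Lemma \ref{Steinberg}.

Next we extend $\mathcal{S}$ to $N\times S^1$. We take
$\mathcal{S}\oplus\mathcal{S}$, where $X\in TN$ acts by $(c(X),-c(X))$ and the
unit vector of $S^1$ by $(\psi_1,\psi_2)\mapsto(-\psi_2,\psi_1)$. After $r$
such steps we have a bundle $\mathcal{S}'$ on $N\times(S^1)^r$. This manifold
has even dimension, since $\dim N\equiv d\equiv r\pmod2$, and we grade
$\mathcal{S}'$ by the complex volume element. By the index theorem
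\cite[Chapter 4]{BGV}, its Dirac operator twisted by the pullback of
$\mathcal{E}\otimes W_1\otimes\dots\otimes W_r$ has index
\begin{equation*}
\pm\int_N\hat{A}(N)\,\beta\,
f^{\ast}\left(\operatorname{ch}(\mathcal{E})\,b_1\cdots b_r\right).
\end{equation*}
Here $\beta$, the relative Chern character of $\mathcal{S}'$, is a form on $N$
with positive term of degree zero, and it is constant in case ii). In both
cases $\int_N\hat{A}(N)\beta f^{\ast}o_M\neq0$. By the claim, the index is
nonzero for one of the generators $E\subset V_{J\setminus\{1,\dots,r\}}$.

If the metric of the torus is multiplied by $\varepsilon^{-2}$, this operator
becomes $D'+\varepsilon D''$, where $D'$ differentiates along $N$ and $D''$
along the torus. The anticommutator of $D'$ and $D''$ has order zero. If $D'$
were invertible on every slice $N\times\{\theta\}$, its square would be
uniformly positive, and $D'+\varepsilon D''$ would be invertible for small
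$\varepsilon$, a contradiction. Finally, on each slice $D'$ is a direct sum of
copies of $\pm D^u$, for some $u$ as in the statement, restricted to the
parallel subbundle determined by $E$. \hfill$\square$

\subsection{An operator inequality}

Let $J\subset\{1,\dots,\ell\}$. For $j\in J$ consider the Hermitian operator
$Y_j=\sum_ac(e_a)\otimes\pi_j(e_a)$ on $S\otimes V_J$, where $\pi_j$ acts on
the factor $V_j$.

\begin{proposition}
\label{estimate}Let $\eta$ be a random vector in $\{\pm1\}^J$ with mean $u$,
and put
\begin{equation}
B=4\sum_{j\in J}(1-u_j^2)\ip{\rho}{\omega_j}
+\mathbb{E}\,\Big|\sum_{j\in J}(\eta_j-u_j)\zeta_j\Big|^2.  \label{B}
\end{equation}
Then $\mathbb{E}\,|\sum_j(\eta_j-u_j)Y_j\psi|^2\leq B|\psi|^2$ for all
$\psi\in S\otimes V_J$. If equality holds, $u=0$ and $|\rho-\om_J|=|\rho_K|$,
then $\mathfrak{k}$ annihilates $\psi$.
\end{proposition}

\noindent\textit{Proof. }For $i\neq j$ let
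$\Omega^{\mathfrak{p}}_{ij}=-\sum_a\pi_i(e_a)\pi_j(e_a)$, and define
$\Omega^{\mathfrak{k}}_{ij}$ in the same way with an orthonormal basis of
$\mathfrak{k}$. The Clifford relations give
$Y_iY_j+Y_jY_i=2\Omega^{\mathfrak{p}}_{ij}$. Put
\begin{equation*}
\mathsf{a}_{ij}=\ip{\om_i}{\om_j}-\Omega^{\mathfrak{k}}_{ij},\qquad
\mathsf{b}_{ij}=\Omega^{\mathfrak{p}}_{ij}-\ip{\zeta_i}{\zeta_j}.
\end{equation*}
The Casimir operator of a tensor product of irreducible representations is
largest on the Cartan component. For $\pi_i\otimes\pi_j$ and
$\pi_i\otimes(\pi_j\circ\sigma)$ this says that
$\Omega^{\mathfrak{k}}_{ij}\pm\Omega^{\mathfrak{p}}_{ij}\leq
\ip{\om_i}{\om_j}\pm\ip{\zeta_i}{\zeta_j}$, that is,
\begin{equation}
\pm\mathsf{b}_{ij}\leq\mathsf{a}_{ij}.  \label{ab}
\end{equation}

Let $I\subset J$. Each eigenvalue of $\Omega_K+|\rho_K|^2$ on $S\otimes V_I$
has the form $|\rho^C-\bar{\mu}|^2$, with $-C\subset C_K$ and $\mu$ a weight of
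$V_I$. The vector $y=\rho^C-\om_I^C$ lies in the closure of $C$, and so
$\ip{\rho^C-\bar{\mu}}{y}\geq|y|^2$. Therefore
\begin{equation}
\Omega_K+|\rho_K|^2\geq|\rho-\om_I|^2\qquad\text{on }S\otimes V_I.
\label{low}
\end{equation}
On $V_I$ we have
\begin{equation*}
\Omega_G=\sum_{j\in I}\ip{\omega_j}{\omega_j+2\rho}
+\sum_{i\neq j\in I}\left(\Omega^{\mathfrak{k}}_{ij}
+\Omega^{\mathfrak{p}}_{ij}\right),
\end{equation*}
the last sum being over ordered pairs. We insert this and (\ref{low}) in
(\ref{Par}). The terms $\Omega^{\mathfrak{p}}_{ij}$ cancel, and we get
\begin{equation}
\sum_{j\in I}Y_j^2\leq\sum_{j\in I}\left(4\ip{\rho}{\omega_j}
+|\zeta_j|^2\right)-\sum_{i\neq j\in I}\mathsf{a}_{ij}.  \label{subset}
\end{equation}

Let $(\kappa_{ij})$ be the covariance matrix of $\eta$, so that
$\kappa_{jj}=1-u_j^2$. Apply (\ref{subset}) to $I=\{j\mid\kappa_{jj}>t\}$,
integrate over $t>0$ and add
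$\sum_{i\neq j}\kappa_{ij}\Omega^{\mathfrak{p}}_{ij}$. The result is
\begin{equation*}
\sum_{i,j}\kappa_{ij}Y_iY_j\leq B+\sum_{i\neq j}\left(\kappa_{ij}
\mathsf{b}_{ij}-\min(\kappa_{ii},\kappa_{jj})\,\mathsf{a}_{ij}\right).
\end{equation*}
The conditional mean of $\eta_j$ given $\eta_i$ is an affine function of
$\eta_i$ with slope in $[-1,1]$. Hence
$|\kappa_{ij}|\leq\min(\kappa_{ii},\kappa_{jj})$, and the last sum is
nonpositive by (\ref{ab}). This proves the inequality. If $u=0$, equality
requires equality on $\psi$ in (\ref{low}) with $I=J$. When
$|\rho-\om_J|=|\rho_K|$, this means $\Omega_K\psi=0$. \hfill$\square$

\subsection{Oscillating metrics and connections}

\begin{proposition}
\label{oscillation}Let $(N,g_0)$ be closed, simply connected and
parallelizable, let $H$ be a real $3$-form on $N$ and let
$\lambda_0<\lambda(D_{g_0}+c(H))$.

\smallskip

\emph{a)} There are metrics $g\geq g_0$, as uniformly close to $g_0$ as
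desired, with $\lambda(D_g)>\lambda_0$.

\smallskip

\emph{b)} There is a real $1$-form $A$ with $\lambda(D_{g_0}+ic(A))>\lambda_0$.
\end{proposition}

\noindent\textit{Proof. }For first order operators we write
$T_k\rightarrow T$ if the coefficients converge uniformly. If $T$ is elliptic,
then $\|(T_k-T)\psi\|\leq o(1)(\|T\psi\|+\|\psi\|)$, and so
$\lambda(T_k)\rightarrow\lambda(T)$.

Call a $3$-form \emph{elementary} if it equals
$\chi_0^2\,dx^1\wedge dx^2\wedge dx^3$ in some chart, with $\chi_0$ smooth and
compactly supported there. Every $3$-form is a finite sum of elementary ones:
Use a partition of unity by squares, write each coefficient as a difference of
squares and absorb signs by permuting coordinates. For any metric, an
elementary form can be written as
\begin{equation*}
H_0=\chi^2\,d\phi\wedge v^2\wedge v^3,
\end{equation*}
where $\phi=x^1$, $\chi$ is smooth and $v^1=d\phi/|d\phi|,v^2,v^3$ are
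orthonormal.

\smallskip

a) Consider the global frames $Z=(Z_a)$, with dual coframe $(z^a)$, whose
volume form is that of $g_0$. The Dirac operator of the metric making $Z$
orthonormal acts on a fixed space of spinor valued functions by
\begin{equation*}
D_Z=\sum_ac_a\left(Z_a+\tfrac12\operatorname{div}Z_a\right)
-\tfrac14c_Z(\Xi_Z),\qquad\Xi_Z=\sum_az^a\wedge dz^a,
\end{equation*}
where the $c_a=c_Z(z^a)$ are constant matrices. We claim that for every such
$Z$ and every elementary $H_0$ there are frames $Z^k$ of the same kind,
converging uniformly to $Z$, with $D_{Z^k}\rightarrow D_Z+c_Z(H_0)$.

Let $h_1$ and $h_2$ be the matrices, in the frame $Z$, of
$v^2\otimes v^2-v^3\otimes v^3$ and $v^2\otimes v^3+v^3\otimes v^2$. Put
\begin{equation*}
h=\sqrt{2/k}\ \chi\left(\cos(k\phi)\,h_1+\sin(k\phi)\,h_2\right),\qquad
Z^k_a=\sum_b(e^h)_{ab}Z_b.
\end{equation*}
Since $h$ is traceless, the volume form does not change. Since $e^h$ fixes the
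gradient of $\phi$ for every value of the phase $k\phi$, the derivative of the
phase does not contribute to the divergence. Thus
$\operatorname{div}Z_a^k=\operatorname{div}Z_a+O(k^{-1/2})$. Next,
\begin{equation*}
\Xi_{Z^k}=\sum_{a,b}(e^{-2h})_{ab}\,z^a\wedge dz^b
-\sum_{a,b}(e^{-h}de^{-h})_{ab}\wedge z^a\wedge z^b.
\end{equation*}
Only the skew-symmetric part of $e^{-h}de^{-h}$ matters. Up to $O(k^{-1/2})$
it is $\frac12[h,dh]$, or $\chi^2[h_1,h_2]\,d\phi$. As
$\sum_{a,b}[h_1,h_2]_{ab}\,z^a\wedge z^b=4v^2\wedge v^3$, we obtain
$\Xi_{Z^k}\rightarrow\Xi_Z-4H_0$. This proves the claim.

For any $3$-form $H'$ we then have
$D_{Z^k}+c_{Z^k}(H')\rightarrow D_Z+c_Z(H'+H_0)$. By induction on the number
of elementary summands and a diagonal choice, $D_{g_0}+c(H)$ is a limit of
operators $D_Z$. The corresponding metrics converge uniformly to $g_0$.
Multiplying them by constants tending to one, we may assume that they are
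larger than $g_0$.

\smallskip

b) Let $T$ be the sum of $D_{g_0}$ and a Hermitian endomorphism. Put
\begin{equation*}
w=\cos(k\phi)\,v^3+\sin(k\phi)\,v^2,\qquad
w'=-\sin(k\phi)\,v^3+\cos(k\phi)\,v^2,
\end{equation*}
and consider the Hermitian endomorphisms $X=i\chi\,c(v^1)c(w)$,
$X'=i\chi|d\phi|\,c(w')$ and $U=1+k^{-1/2}X$. Notice that $k^{1/2}X'=ic(A_k)$
for a real $1$-form $A_k$, and that
$\sum_ac_a\nabla_aU=-k^{1/2}X'+O(k^{-1/2})$. Hence, up to a first order
operator with coefficients $O(k^{-1/2})$,
\begin{equation*}
U\left(T+ic(A_k)\right)U=T-k^{1/2}UX'+k^{1/2}UX'U=T+UX'X.
\end{equation*}
Since $X'X=c(H_0)$ and $U\rightarrow1$ uniformly, it follows that
$\lambda(T+ic(A_k))\rightarrow\lambda(T+c(H_0))$. Replacing $T$ by $T+ic(A)$
we see that
\begin{equation*}
\sup_A\lambda(T+ic(A))\geq\sup_A\lambda(T+c(H_0)+ic(A)).
\end{equation*}
Now add the elementary summands of $H$ one at a time. \hfill$\square$

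\section{Proofs of the theorems}

\noindent\textit{Proof of Theorem \ref{One}. }Take $J$ and $u$ as in
Proposition \ref{kernel}, and $\psi\neq0$ with $D^u\psi=0$. Choose a random
vector $\eta\in\{\pm1\}^J$ with mean $u$ whose first $r$ coordinates realize
$v(u_1,\dots,u_r)$. Since $u_j=0$ and $\zeta_j=0$ for $j>r$, the number $B$ in
(\ref{B}) satisfies, by (\ref{adm}),
\begin{equation}
B=4\left(|\rho|^2-F(x_J)\right)+v(u_1,\dots,u_r)
-4\sum_{i\leq r}\ip{\rho}{\omega_i}u_i^2\leq\Lambda(M)^2.  \label{BL}
\end{equation}
For every value of $\eta$ the connections $\nabla^{\eta_j}$ are trivial, so
$D^{\eta}$ is unitarily equivalent to a sum of copies of $D$. Hence
\begin{equation}
\lambda(D)^2\|\psi\|^2\leq\mathbb{E}\,\|D^{\eta}\psi\|^2
=\int_N\mathbb{E}\,|(D^{\eta}-D^u)\psi|^2.  \label{test}
\end{equation}

Fix a point of $N$ and identify the tangent space of $M$ at its image with
$\mathfrak{p}$. There are an orthonormal basis $(e_a)$ of $\mathfrak{p}$,
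orthonormal tangent vectors $e_1',\dots,e_d'$ of $N$ and numbers $t_a\in[0,1]$
such that the adjoint of $df$ sends $e_a$ to $t_ae_a'$. The integrand in
(\ref{test}) equals
\begin{equation*}
\Psi(t_1,\dots,t_d)=\mathbb{E}\,\Big|\sum_{j,a}(\eta_j-u_j)\,t_a\,
\big(c(e_a')\otimes\pi_j(e_a)\big)\psi\Big|^2.
\end{equation*}
The function $\Psi$ is convex on $[-1,1]^d$. At a vertex of this cube,
$e_a\mapsto t_ac(e_a')$ makes the fiber of $\mathcal{S}$ a Clifford module for
$\mathfrak{p}$, and so $\Psi\leq B|\psi|^2$ there by Proposition
\ref{estimate}. The same bound then holds on the whole cube. By (\ref{test})
and (\ref{BL}), $\lambda(D)^2\leq B\leq\Lambda(M)^2$.

Now we define $D_0$. Take $x\in L\cap C_K$ with $F(x)=m$ and an irreducible
Clifford module $S$. The weights of $S\otimes E_{x-\rho_K}$ lie in $L$, so this
$\mathfrak{k}$-module integrates to $K$. Let $D_0$ be the Dirac operator of
the associated homogeneous bundle with its canonical connection. By Frobenius
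reciprocity and (\ref{Par}), the eigenvalues of $D_0^2$ are the numbers
$|\nu+\rho|^2-|x|^2$, where $\nu$ is the highest weight of an irreducible
representation $V$ of $G$ with $E_{x-\rho_K}\subset S^{\ast}\otimes V$. In
that case
\begin{equation}
x=\rho^C+\bar{\mu}  \label{xmu}
\end{equation}
for a chamber $C$ and a weight $\mu$ of $V$. Since $|\nu|\geq|\mu|$ and
$\ip{\nu}{\rho}\geq-\ip{\mu}{\rho^C}$, we have
\begin{align}
|\nu+\rho|^2-|x|^2&\geq|\mu-\rho^C|^2-|x|^2
=|x-2\rho^C|^2-|x|^2+|\mu-\bar{\mu}|^2  \notag\\
&\geq4\left(|\rho|^2-m\right)+|\mu-\bar{\mu}|^2,  \label{model}
\end{align}
where the last step uses (\ref{rho}). This gives the second assertion.
\hfill$\square$

\bigskip

\noindent\textit{Proof of Theorem \ref{Two}. }a) The vectors
$\zeta_1,\dots,\zeta_r$ belong to different factors, hence they are
orthogonal. Thus $v(u)=\sum(1-u_i^2)|\zeta_i|^2$. The supremum defining $e(M)$
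equals $\sum|\zeta_i|^2$ and is attained only at $u=0$.

In (\ref{model}) we have $\mu-\bar{\mu}=\sum n_i\zeta_i$ with
$n_i\in\mathbb{Z}$, and it suffices to see that no $n_i$ vanishes. Suppose
that $n_i=0$. By (\ref{xmu}), the component of $x$ in the factor containing
$\zeta_i$ is then a $\sigma$-invariant weight of $G$. Expand $x$ in the basis
$(\om_j^{C'})$, where the closure of the chamber $C'$ contains $x$. The
coefficient of $\om_i^{C'}$ is even. It is not zero, because $x$ is
$K$-regular and the corresponding simple root projects to a root of $K$.
Therefore $x-\om_i^{C'}$ lies in the same open face of $C'$ as $x$. It is a
$K$-regular element of $L$ on which $F$ takes the value
$m-\ip{\rho}{\omega_i}<m$, a contradiction. Hence
$\lambda(D_0)\geq\Lambda(M)$, and Theorem \ref{One} for the identity map gives
equality.

\smallskip

b) By Lemma \ref{minimum}, $x=\rho_K$, and so $E_{x-\rho_K}$ is trivial.

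\smallskip

c) We return to the proof of Theorem \ref{One}. Equality in (\ref{BL}) gives
$u=0$ and $F(x_J)=m$. By Lemma \ref{minimum}, $x_J=\rho_K$, so
$|\rho-\om_J|=|\rho_K|$. Moreover, $\Psi(t_1,\dots,t_d)=B|\psi|^2$ at every
point of $N$.

Suppose that $t_a<1$ at a point where $\psi\neq0$. By convexity, $\Psi$ equals
$B|\psi|^2$ at all the vertices of the smallest face of $[-1,1]^d$ containing
$(t_1,\dots,t_d)$. Two of them differ only in the coordinate $a$. By
Proposition \ref{estimate}, $\psi$ is annihilated by both of the corresponding
actions of $\mathfrak{k}$. Subtracting them and using (\ref{spin}) we get
\begin{equation*}
c(e_a)\,c([X,e_a])\,\psi=0\qquad\text{for all }X\in\mathfrak{k},
\end{equation*}
where $c$ is the Clifford multiplication at one of the two vertices. Hence
$[\mathfrak{k},e_a]=0$. The invariance of the inner product gives also
$[\mathfrak{p},e_a]=0$, which is impossible since $\mathfrak{g}$ is
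semisimple.

Thus $df$ is an isometry wherever $\psi\neq0$. By unique continuation for
Dirac operators, this set is dense. So $f$ is a Riemannian covering, and it is
an isometry because $M$ is simply connected. \hfill$\square$

\bigskip

\noindent\textit{Proof of Theorem \ref{Three}. }Let $\Pi$ be the weight
lattice of $SU(n)$, inside the hyperplane of $\mathbb{R}^n$ with coordinate
sum zero. Let $\varpi_1,\dots,\varpi_{n-1}$ be the fundamental weights and
$\delta$ their sum; then $|\delta|=nR$. Put
$\Phi(y)=\operatorname{dist}(y,\Pi)^2$. We begin with three facts about $\Pi$.

First, for $\mu\in\Pi$,
\begin{equation*}
|\mu-\delta/n|^2-R^2=\frac1n\sum_{\alpha>0}\ip{\mu}{\alpha}
\left(\ip{\mu}{\alpha}-1\right)\geq0,
\end{equation*}
with equality at the vertices $0,\varpi_1,\dots,\varpi_{n-1}$ of the
fundamental alcove. Hence every alcove has its vertices in $\Pi$ and is
inscribed in a sphere of radius $R$ with no point of $\Pi$ inside. The
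coordinates of $\delta$ form a complete set of residues modulo $n$, and
$(n+1)/2$ is prime to $n$. So $\frac{n+1}{2n}\delta$ is congruent modulo $\Pi$
to a permutation of $\delta/n$, and
\begin{equation}
\Phi\left(\tfrac{n+1}{2n}\,\delta\right)=R^2.  \label{hole}
\end{equation}

Second, for $\mu\in\Pi$ the integer $\ip{2\mu-\delta}{\alpha}$ is odd for
$(n^2-1)/4$ positive roots, so $|2\mu-\delta|^2\geq(n^2-1)/(4n)=3R^2$.
Equality holds for $\mu_+=\varpi_1+\varpi_3+\dots+\varpi_{n-2}$ and for
$\mu_-=\delta-\mu_+$. Hence
\begin{equation}
\Phi(\delta/2)=|\mu_{\pm}-\delta/2|^2=\tfrac34R^2.  \label{half}
\end{equation}

Third, if $\mu\in\Pi$ is nearest to $y$ and $\alpha$ is a root, comparison
with $\mu\pm\alpha$ gives $|\ip{y-\mu}{\alpha}|\leq1$. So the derivative of
$\Phi$ in the direction $\alpha$ is bounded by $2$. If $\nu$ is a sum of
simple roots, their number is $\ip{\delta}{\nu}$, and therefore
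\begin{equation}
\Phi(y+q\nu)\geq\Phi(y)-2q\ip{\delta}{\nu}\qquad\text{for }q\geq0.
\label{lip}
\end{equation}

Now we estimate $\Lambda(M)$. Here $G=SU(n)\times SU(n)$, $\sigma$
interchanges the factors and $r=\ell=n-1$. For the metric $g_0$, a weight
$(\mu_1,\mu_2)$ of $G$ has squared norm $\frac12(|\mu_1|^2+|\mu_2|^2)$. We
have $\rho=(\delta,\delta)=2\rho_K$ and $\omega_i=(\varpi_i,0)$, so
\begin{equation*}
4\left(|\rho|^2-m\right)=2|\delta|^2,\qquad
\ip{\rho}{\omega_i}=\tfrac12\ip{\delta}{\varpi_i},\qquad
\ip{\zeta_i}{\zeta_j}=\tfrac14\ip{\varpi_i}{\varpi_j}.
\end{equation*}
Given $u\in[-1,1]^r$, let $y=\sum\frac12(1+u_i)\varpi_i$. Since
$\ip{\varpi_i}{\varpi_j}\geq0$ and $2u_iu_j\leq u_i^2+u_j^2$,
\begin{equation*}
4\sum_i\ip{\rho}{\omega_i}u_i^2\geq2\,\Big|\sum_iu_i\varpi_i\Big|^2
=8|y-\delta/2|^2.
\end{equation*}
The parallelepiped spanned by the $\varpi_i$ is a union of alcoves, and its
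only points in $\Pi$ are its vertices. Let $z$ be the circumcenter of one of
these alcoves containing $y$. The barycentric coordinates of $y$ define a
random vertex $\sum\frac12(1+\eta_i)\varpi_i$ with mean $y$ and variance
$R^2-|y-z|^2$. Thus $v(u)\leq R^2-|y-z|^2$. Averaging the inequalities
$|z-\mu_{\pm}|^2\geq R^2$ and using (\ref{half}) we get
$|z-\delta/2|^2\geq R^2/4$. Consequently,
\begin{align*}
v(u)-4\sum_i\ip{\rho}{\omega_i}u_i^2&\leq R^2-|y-z|^2-8|y-\delta/2|^2\\
&\leq R^2-\tfrac89|z-\delta/2|^2\leq\tfrac79R^2,
\end{align*}
and so
\begin{equation}
\Lambda(M)^2\leq\left(2n^2+\tfrac79\right)R^2.  \label{upper}
\end{equation}

For the opposite inequality we use the cubic element of Kostant \cite{Ko}. Let
$(Z_a)$ be an orthonormal frame of left invariant fields. Define
$s_a=\frac14\sum_{b,e}\ip{[Z_a,Z_b]}{Z_e}c_bc_e$ and
$\Theta=\frac13\sum c_as_a$. Then $\Theta$ is Clifford multiplication by a
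real $3$-form, $\Theta^2=|\delta|^2$, and $D_{g_0}=\partial+\frac32\Theta$
with $\partial=\sum c_aZ_a$. The representation $Z_a\mapsto s_a$ is a multiple
of the one with highest weight $\delta$, so $-\sum s_a^2=3|\delta|^2$. The
Clifford relations give
\begin{equation*}
\partial^2=-\sum Z_a^2+2\sum s_aZ_a,\qquad
\partial\Theta+\Theta\partial=-2\sum s_aZ_a.
\end{equation*}
Let $0\leq\theta\leq\frac16$, $p=\frac12-\theta$ and $q=\frac12+\theta$. It
follows that
\begin{equation*}
(D_{g_0}+\theta\Theta)^2=-p\sum Z_a^2-q\sum(Z_a+s_a)^2+(1-pq)|\delta|^2.
\end{equation*}
By the Peter--Weyl theorem, the eigenvalues of this operator are
\begin{equation*}
p|\mu_1+\delta|^2+q|\mu_2+\delta|^2-pq|\delta|^2,
\end{equation*}
where $\mu_1,\mu_2$ are the highest weights of two irreducible representations
whose tensor product contains the one with highest weight $\delta$. In
particular, $\nu=\mu_1+\mu_2-\delta$ is a (possibly empty) sum of simple
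roots. Using the identity $p|a|^2+q|b|^2=pq|a+b|^2+|pa-qb|^2$, we rewrite the
eigenvalue as
\begin{equation}
8pq|\delta|^2+pq\left(6\ip{\delta}{\nu}+|\nu|^2\right)
+\left|\mu_1-\left(\tfrac12+3\theta\right)\delta-q\nu\right|^2.  \label{eig}
\end{equation}
Since $6pq\geq2q$, we conclude from (\ref{lip}) that
\begin{equation*}
\lambda(D_{g_0}+\theta\Theta)^2\geq(2-8\theta^2)|\delta|^2
+\Phi\left(\left(\tfrac12+3\theta\right)\delta\right).
\end{equation*}

For $\theta=0$ the right hand side is $(2n^2+\frac34)R^2$ by (\ref{half}), and
this is the value of (\ref{eig}) at $(\mu_1,\mu_2)=(\mu_+,\mu_-)$. This gives
$\lambda(D_{g_0})$. For $\theta=1/(6n)$ it is $(2n^2+\frac79)R^2$ by
(\ref{hole}). By Proposition \ref{oscillation}, both suprema in the statement
are at least this number, and the metrics may be taken uniformly close to
$g_0$. By Theorem \ref{One} for the identity map, both are at most
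$\Lambda(M)^2$. Now (\ref{upper}) completes the proof. \hfill$\square$

\section{Examples}

\subsection{Products of spheres}

The spin Dirac operator of the sphere $S^d$ of radius $R$ has gap $d/(2R)$,
and squared gaps add in products. By Theorem \ref{Two}, a product $M$ of
spheres of dimensions $d_i\geq2$ and radii $R_i$ satisfies
\begin{equation*}
\Lambda(M)^2=\sum_i\frac{d_i^2}{4R_i^2}.
\end{equation*}
With one factor we recover the inequality in \cite{Baer}. If at least two of
the $d_i$ are odd, even the comparison of metrics on $M$ is outside the scope
of \cite{Go}.

\subsection{The complex Grassmannians}

Let $M$ be the Grassmannian of $p$-planes in $\mathbb{C}^n$, $2p\leq n$, with
the metric induced by $-\operatorname{tr}(XY)$. Here $r=0$ and
$\ip{\rho}{\omega_j}=j(n-j)/2$. If $n$ is even, $M$ is spin. Arranging the
coordinates of $\rho_K$ in decreasing order one obtains $\rho-\sum\omega_j$,
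where $j$ runs from $\frac n2-p+1$ to $\frac n2+p-1$ in steps of two. Hence
\begin{equation*}
\Lambda(M)^2=2\sum_jj(n-j)=\tfrac12\,pn^2-\tfrac23\,p(p^2-1).
\end{equation*}

For $p=1$ and any $n$, a $K$-regular weight has at most one pair of equal
coordinates. So $m=F(\rho-\omega_j)$ with $j=\lfloor n/2\rfloor$. After
rescaling to holomorphic sectional curvature $4$, the largest gap of a Dirac
operator on $\mathbb{C}P^k$ is $k+1$ for $k$ odd. For $k$ even, when there is
no spin structure, it is $\sqrt{k(k+2)}$.

\begin{thebibliography}{99}

\bibitem{At} M. Atiyah, Eigenvalues of the Dirac operator, Lecture Notes in
Math. 1111, Springer, 1985, 251--260.

\bibitem{Baer} C. B\"{a}r, Dirac eigenvalues and the hyperspherical radius,
arXiv:2407.21704.

\bibitem{Baum} H. Baum, An upper bound for the first eigenvalue of the Dirac
operator on compact spin manifolds, Math. Z. 206 (1991), 409--422.

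\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, Heat kernels and Dirac
operators, Springer, 1992.

\bibitem{BW} A. Borel, N. Wallach, Continuous cohomology, discrete subgroups,
and representations of reductive groups, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Bo} R. Bott, The stable homotopy of the classical groups, Ann. of
Math. 70 (1959), 313--337.

\bibitem{BP} F. Burstall, N. Donaldson, F. Pedit, U. Pinkall, Isothermic
submanifolds of symmetric $R$-spaces, J. Reine Angew. Math. 660 (2011),
191--243.

\bibitem{DM} H. Davaux, M. Min-Oo, Vafa--Witten bound on the complex
projective space, arXiv:math/0509034.

\bibitem{DLV} R. Downes, M. Levitin, D. Vassiliev, Spectral asymmetry of the
massless Dirac operator on a 3-torus, J. Math. Phys. 54 (2013), 111503.

\bibitem{FSS} G. Frenck, T. Schick, L. Sch\"{o}nlinner, Scalar curvature
rigidity for products of convex hypersurfaces and even dimensional manifolds,
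arXiv:2607.09472.

\bibitem{Go} S. Goette, Vafa--Witten estimates for compact symmetric spaces,
Comm. Math. Phys. 271 (2007), 839--851.

\bibitem{GHV} W. Greub, S. Halperin, R. Vanstone, Connections, curvature, and
cohomology III, Academic Press, 1976.

\bibitem{He} M. Herzlich, Extremality for the Vafa--Witten bound on the
sphere, Geom. Funct. Anal. 15 (2005), 1153--1161.

\bibitem{Ho} L. Hodgkin, On the $K$-theory of Lie groups, Topology 6 (1967),
1--36.

\bibitem{Ko} B. Kostant, A cubic Dirac operator and the emergence of Euler
number multiplets of representations for equal rank subgroups, Duke Math. J.
100 (1999), 447--501.

\bibitem{LZ} S. Lockman, R. Zeidler, Scalar curvature rigidity for products of
convex hypersurfaces, arXiv:2606.15710.

\bibitem{Mi1} J.-L. Milhorat, The first eigenvalue of the Dirac operator on
compact spin symmetric spaces, arXiv:math/0501410.

\bibitem{Mi2} J.-L. Milhorat, The first eigenvalue of the Dirac operator on
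compact outer spin symmetric spaces, arXiv:1909.08283.

\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954),
383--396.

\bibitem{Pa} R. Parthasarathy, Dirac operator and the discrete series, Ann. of
Math. 96 (1972), 1--30.

\bibitem{Sa} M. Salvai, Circles in self dual symmetric $R$-spaces, arXiv
preprint, 2019.

\bibitem{St} R. Steinberg, On a theorem of Pittie, Topology 14 (1975),
173--177.

\bibitem{VW} C. Vafa, E. Witten, Eigenvalue inequalities for fermions in gauge
theories, Comm. Math. Phys. 95 (1984), 257--276.

\end{theb
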